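\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate[0]{label=(\roman*)}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\DG}{\mathbf{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{sketch}{\par\noindent\emph{Proof (sketch).}}{\par\medskip}

\begin{document}

\title{\textsc{Coupling Does Not Imply\\ Coupling from the Past}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coupling from the past runs a Markov chain from all states at once by composing i.i.d.\ random maps. It can be efficient only if any two copies of the chain have a fast Markovian coupling. The converse is shown to be false, however the maps are chosen. There are reversible chains on $N$ states that contract a metric by a constant factor at each step, so that two copies meet in $O(\log\log N)$ steps, while every representation by i.i.d.\ maps needs $N^c$ steps to coalesce. An exponential gap persists for chains of polylogarithmic degree. On a countable state space the failure can be total: there is a null recurrent chain with a successful Markovian coupling whose Doeblin graph has infinitely many components for every i.i.d.\ driving sequence and every generator. The same chain has a Doeblin tree driven by a stationary ergodic sequence.
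\end{abstract}

\tableofcontents

\section{Introduction}

The coupling from the past (CFTP) algorithm of Propp and Wilson~\cite{PW} needs more than a transition matrix. One must also choose a random map that moves all states at once, each with the correct law. Independent copies of this map draw a random forest in space-time, which Baccelli, Haji-Mirsadeghi, and Murphy~\cite{BHM} call the \defn{Doeblin graph}. The algorithm depends on this forest being a tree, and its cost is governed by how quickly the paths merge. A basic question is therefore which chains admit a good choice of map.

The framework goes back to the stochastically recursive sequences of Borovkov and Foss~\cite{BF}, and Foss and Tweedie~\cite{FT} related the termination of CFTP to uniform ergodicity. Every irreducible, aperiodic, and positive recurrent chain has a Doeblin tree, obtained by letting all states move independently~\cite{BHM}. This choice is usually far too slow, and in the null recurrent case it may produce a forest~\cite{BHK}. One limit on better choices comes from watching only two paths, which always form a Markovian coupling. Such couplings can be much slower than the mixing time, as Kumar and Ramesh showed~\cite{KR}. It is natural to hope that this is the only limit, so that a coupling proof of rapid mixing, such as a path coupling proof~\cite{BD}, can always be turned into a good random map. For meeting in a single step this is true: one map serves all pairs of states, with a failure probability at most twice the optimum~\cite{KT,AS}.

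In this paper, it is shown that over several steps the hope fails, even when the chain is reversible and the coupling contracts a metric by a constant factor. The main result, Theorem~\ref{thm:main}, gives such chains on $N$ states for which
\[
\text{two copies couple in } O(\log\log N) \text{ steps, but CFTP needs } N^{c} \text{ steps}
\]
with \emph{every} choice of random map. Up to the value of $c$, no stronger lower bound is possible. Theorem~\ref{thm:sparse} gives the same lower bound for chains whose degree, description length, and coupling time are all polylogarithmic in $N$. Theorem~\ref{thm:null} turns the gap into a qualitative one. It gives a null recurrent chain in which any two copies can be made to meet by a Markovian coupling, and yet no i.i.d.\ sequence of maps produces a Doeblin tree. In all three cases, maps that are stationary but dependent in time remove the difficulty.

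The main object of study is the \defn{orbit chain}, a walk on the orbits of a finite group of isometries. To make a step, the chain must choose a point of its current orbit. Two copies that see each other choose nearby points and then move in parallel. A random map must commit to one point in each orbit without knowing where the other path is, and no such commitment suits all nearby pairs. The rest of the construction ensures that the map cannot predict the pair and cannot repair a wrong choice.

Section~\ref{sec:doeblin} gives the definitions. Section~\ref{sec:orbit} introduces orbit chains and proves a criterion for slow coalescence that is uniform over all random maps. The three theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:biblio} discusses related work, the origin of the tools, and the limits of the results.

\section{The Doeblin Graph}\label{sec:doeblin}

\subsection{Definition}

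Let $P$ be a transition matrix on a countable set $S$. A random map $\varphi:S\to S$ \defn{represents} $P$ if $\P(\varphi(u)=v)=P(u,v)$ for all $u,v$. No condition is placed on the joint law of its values.

Let $(\varphi_t)_{t\in\Z}$ be a stationary ergodic sequence of random maps. In the notation of~\cite{BHM}, $\varphi_t=h(\cdot,\xi_t)$ for a generator $h$ and a driving sequence $\xi$. The \defn{Doeblin graph} $\DG$ has vertex set $\Z\times S$ and an edge from each $(t,u)$ to $(t+1,\varphi_t(u))$. It is a Doeblin graph \defn{of $P$} if the states along the path from each fixed vertex form a Markov chain with transition matrix $P$. It is \defn{Markovian} if the maps are i.i.d., and it is a \defn{Doeblin tree} if it is a.s.\ connected. The \defn{bridge graph} of a state $o$ is the union of the paths started from $\Z\times\{o\}$.

In either graph, two vertices are in the same component exactly when their paths merge. By ergodicity, the number of components is a.s.\ constant.

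\subsection{Couplings of Two Paths}

A \defn{Markovian coupling} of $P$ is a transition matrix $Q$ on $S\times S$ such that $Q((u,v),\cdot)$ has marginals $P(u,\cdot)$ and $P(v,\cdot)$, and such that the diagonal is absorbing. It is \defn{successful} if the diagonal is reached a.s.\ from every pair. Two paths in a Markovian Doeblin tree form a successful Markovian coupling.

Let $d$ be an integer-valued metric on a finite $S$. Say that $P$ \defn{contracts $d$ at rate $\kappa>0$} if there is a Markovian coupling $(X_t,Y_t)$ satisfying $\E[d(X_1,Y_1)]\le(1-\kappa)d(X_0,Y_0)$ from every initial pair. This is the conclusion of the path coupling method~\cite{BD}, and it is the definition of coarse Ricci curvature at least $\kappa$~\cite{Oll}. It implies
\begin{equation}\label{eq:contract}
\P(X_t\ne Y_t)\le\diam(S)\,(1-\kappa)^t .
\end{equation}
If $P$ is also symmetric, then the uniform distribution is stationary and attracts every initial law, so $P$ is irreducible, aperiodic, and reversible.

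With memory, a coupling of two paths extends to all paths in a standard way.

\begin{example}[Following a leader]\label{ex:leader}
Let $Q$ be a Markovian coupling and let $(Z_t)$ be a chain with transition matrix $P$. Given $Z$, sample the $\varphi_t(u)$ independently, with
\[
\P(\varphi_t(u)=v\mid Z)=\frac{Q((u,Z_t),(v,Z_{t+1}))}{P(Z_t,Z_{t+1})}.
\]
Given $(Z_s)_{s\le t}$ and $(\varphi_s)_{s<t}$, the pair $(\varphi_t(u),Z_{t+1})$ has law $Q((u,Z_t),\cdot)$. Thus every path is a chain with transition matrix $P$, coupled to $Z$ by $Q$. If~\eqref{eq:contract} holds and $Z$ is stationary, the result is a Doeblin tree in which all paths from time $0$ have merged by time $t$, except with probability at most $|S|\diam(S)(1-\kappa)^t$. In general this tree is not Markovian.
\end{example}

\subsection{Connections with CFTP}

A transition matrix $P$ on $N$ states is called \defn{$c$-slow} if there is a set $U\subseteq S$ with $|U|\ge N^c$ and the following property. For all distinct $u,v\in U$ and every independent sequence $\varphi_0,\varphi_1,\ldots$ of maps representing $P$,
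\[
\P\bigl(\text{the paths from $(0,u)$ and $(0,v)$ meet by time } N^c\bigr)\le N^{-c}.
\]
The maps need not be identically distributed, and their laws may depend on $u$ and $v$.

\begin{proposition}\label{prop:cftp}
Suppose $P$ is $c$-slow with $N^c\ge2$, and let $\varphi$ represent $P$.
\begin{enumerate}
\item With probability at least $1-N^{-c}$, CFTP run with i.i.d.\ copies of $\varphi$ must go back more than $N^c$ steps.
\item Let $d'$ be any metric on $S$ with nonzero values in $[1,b]$. If $\E[d'(\varphi(u),\varphi(v))]\le(1-\kappa')d'(u,v)$ for all $u,v$, then $\kappa'\le\log(2b)/\lfloor N^c\rfloor$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T=\lfloor N^c\rfloor$. The composition $\varphi_{-1}\circ\cdots\circ\varphi_{-T}$ has the law of $\varphi_{T-1}\circ\cdots\circ\varphi_0$, so it is constant with probability at most $N^{-c}$. In (ii), two paths started in $U$ are apart at time $T$ with probability at least $1/2$ and at most $be^{-\kappa'T}$.
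\end{proof}

\begin{remark}\label{rem:sharp}
Suppose any two rows of $P^t$ are within total variation distance $1/2$. If all states move independently, two paths meet within $t$ steps with probability at least $\sum_zP^t(u,z)P^t(v,z)\ge1/(4N)$. All paths then merge in $O(tN\log N)$ steps with high probability. For a rapidly mixing chain, a power of $N$ is therefore the largest possible lower bound.
\end{remark}

\section{Orbit Chains}\label{sec:orbit}

\subsection{Definition and Basic Properties}

The following data are fixed throughout this section.
\begin{itemize}
\item A finite set $\X$ with an integer-valued metric $d$.
\item A group $\Sigma$ of isometries of $\X$ that acts transitively on each nonempty set $\X_j:=\{(x,y):d(x,y)=j\}$.
\item A subgroup $A\le\Sigma$ that acts freely on $\X$.
\item A symmetric transition matrix $R$ on $\X$, called the \defn{noise}, such that $R(gx,gy)=R(x,y)$ for all $g\in\Sigma$.
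\item Elements $g_1,\ldots,g_D\in\Sigma$.
\end{itemize}
A \defn{displacement} is a random variable $d(x,z)$ with $z\sim R(x,\cdot)$. Its law does not depend on $x$.

Let $\Lambda$ be the free product of $A$ with the free group on $D$ generators, and let $\Gamma\subset\Lambda$ consist of these generators and their inverses. The group $\Lambda$ acts on $\X$, with the $i$th generator acting as $g_i$. Its elements are called \defn{words}. The \defn{length} $|w|$ is the number of letters from $\Gamma$ in the reduced form of $w$, so $|w|=0$ exactly when $w\in A$. The number of words of length at most $k$ is at most
\[
W(k):=2|A|\,(2D|A|)^k .
\]

Let $S:=\X/A$ and $N:=|S|$, write $[x]$ for the orbit of $x$, and give $S$ the metric $\bar d([x],[y]):=\min_{a\in A}d(x,ay)$. An \defn{instruction} at $u\in S$ is a random triple $(x,g,z)$, where $(x,g)$ is uniform in $u\times\Gamma$ and then $z\sim R(gx,\cdot)$. The \defn{orbit chain} moves from $u$ to $[z]$. Its transition matrix is denoted by $P$.

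\begin{lemma}\label{lem:basic}
The matrix $P$ is symmetric. If $R$ contracts $d$ at rate $\kappa$, then $P$ contracts $\bar d$ at rate $\kappa$.
\end{lemma}

\begin{proof}
One has $P([x],[z])=(2D|A|)^{-1}\sum_{a,a',g}R(gax,a'z)$, and $R(gax,a'z)=R(g^{-1}a'z,ax)$. This gives symmetry. Given two orbits, choose closest representatives, apply the same uniform element $ga$ to both, and then use the coupling of $R$.
\end{proof}

Let $\lambda$ be the norm of the operator $\frac1{2D}\sum_{g\in\Gamma}g$ on the mean-zero functions on $\Sigma$. It also bounds the norm on the mean-zero functions on any transitive $\Sigma$-set, such as $\X_j$. The following is a form of the Alon--Roichman theorem~\cite{AR}.

\begin{lemma}\label{lem:AR}
If $g_1,\ldots,g_D$ are independent and uniform in $\Sigma$, then $\lambda\le D^{-1/4}$ with probability at least $1-2|\Sigma|e^{-\sqrt D/8}$.
\end{lemma}

\begin{proof}
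The operators $(g_i+g_i^{-1})/2$ are independent, self-adjoint, centered, and of norm at most $1$, on a space of dimension less than $|\Sigma|$. By the matrix Hoeffding inequality~\cite[Theorem 1.3]{Tro}, their average has norm at least $t$ with probability at most $2|\Sigma|e^{-Dt^2/8}$.
\end{proof}

\subsection{Parallel Steps}

An \defn{instruction field} is a family $\iota=(\iota(u))_{u\in S}$ of instructions with an arbitrary joint law. Every map $\varphi$ representing $P$ comes from an instruction field: given $\varphi$, sample each $\iota(u)$ from the law of an instruction at $u$ conditioned to lead to $\varphi(u)$.

A pair $(x,y)\in\X^2$ makes a \defn{parallel step} to $(x',y')$ if, for some $a\in A$ and $g\in\Gamma$,
\[
\iota([x])=(ax,g,x')\qquad\text{and}\qquad\iota([y])=(ay,g,y').
\]
The coupling in Lemma~\ref{lem:basic} makes only parallel steps. It is shown next that independent instruction fields cannot do so for long.

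Let $\theta_j$ be the largest value of $\P(\chi(x)=\chi(y))$, where $(x,y)$ is uniform in $\X_j$ and $\chi:\X\to A$ ranges over the functions whose $|A|$ level sets have equal size. Define
\[
\omega:=\Bigl(\sum_zR(x,z)^{1/4}\Bigr)^2,\qquad
\rho_j:=\min\Bigl\{2\theta_j^{1/4}+\lambda,\ 1-\frac{(1-\theta_j)^2}{44}\Bigr\}.
\]
Fix $0\le r_0<r$ and put $\rho:=\omega\max_{r_0<j\le r}\rho_j$.

\begin{lemma}\label{lem:parallel}
Suppose $\lambda\le1/2$. Under independent instruction fields, a given pair makes $m$ consecutive parallel steps, each starting at a distance in $(r_0,r]$, with probability at most $|\X|\rho^m$.
\end{lemma}

\begin{proof}
Consider one field $\iota$. Let $L$ be the substochastic matrix on $\X^2$ of its parallel steps, and set
\[
k(x,y,g):=2D|A|\;\P\bigl(\iota([x])\text{ begins with }(x,g),\ \iota([y])\text{ begins with }(y,g)\bigr).
\]
Then $0\le k\le1$. Bounding the probability of an intersection in three ways gives
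\[
L((x,y),(x',y'))\le\frac1{2D|A|}\sum_{a,g}\min\{k(ax,ay,g),\,R(gax,x'),\,R(gay,y')\}.
\]
The minimum is at most the geometric mean with weights $\frac12,\frac14,\frac14$. Hence $L\le KR'$ entrywise, where
\begin{align*}
Kf(x,y)&:=\frac1{2D|A|}\sum_{a,g}k(ax,ay,g)^{1/2}f(gax,gay),\\
R'((x,y),(x',y'))&:=R(x,x')^{1/4}R(y,y')^{1/4}.
\end{align*}
The matrix $R'$ is symmetric with row sums $\omega$, so its norm is $\omega$. The operator $K$ acts separately on each $\X_j$, and it is claimed that its norm there is at most $\rho_j$.

Work in $L^2$ of the uniform probability measure on $\X_j$. Let $J$ be defined like $K$, with $k$ replaced by $1$. Then $0\le K\le J$ entrywise. The operator $J$ fixes constants, preserves means, and has norm at most $\lambda$ on mean-zero functions. In particular $\|K\|\le1$. Let $\chi(x)$ be the element $a\in A$ such that $\iota([x])$ begins with $ax$. Each level set of $\chi$ contains exactly one point of each orbit. By the Cauchy--Schwarz inequality, $K1(x,y)^2\le\P(\chi(x)=\chi(y))$. Averaging over $\X_j$ gives $\|K1\|\le b:=\theta_j^{1/2}$.

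Since $K$ has nonnegative entries, it suffices to bound $\|Kf\|$ for $f\ge0$ with $\|f\|=1$. For $h>0$, split $f=\min(f,h)+(f-h)_+$. The second term has mean at most $1/h$ and norm at most $1$, so
\[
\|Kf\|\le h\|K1\|+\|J(f-h)_+\|\le hb+1/h+\lambda .
\]
Optimizing in $h$ gives the first bound in $\rho_j$. For the second, let $s$ be the standard deviation of $f$. Splitting off the mean of $f$ gives both
\[
\|Kf\|\le b+s\qquad\text{and}\qquad\|Kf\|^2\le\|Jf\|^2\le1-\tfrac34s^2 .
\]
Use the former if $s\le(1-b)/2$ and the latter otherwise. In either case $\|Kf\|\le1-(1-b)^2/11$. As $1-b\ge(1-\theta_j)/2$, the claim follows.

Thus $L$, with the rows at distances outside $(r_0,r]$ set to zero, has norm at most $\rho$ on $\ell^2(\X^2)$. The probability in the statement is one coordinate of a product of $m$ such matrices applied to the constant function $1$, whose $\ell^2$ norm is $|\X|$.
\end{proof}

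\subsection{A Criterion for Slow Coalescence}

A random map could also try to bring two paths together without moving them in parallel. This is ruled out when short words move most points far. Fix integers $\ell,m\ge1$ and put $M:=\ell(m+1)$. Call $y\in\X$ \defn{good} if
\[
d(y,wy)>2r\qquad\text{for all }w\in\Lambda\setminus\{1\}\text{ with }|w|\le4\ell,
\]
and \defn{bad} otherwise. Conjugation by $A$ preserves length, so this is a property of the orbit $[y]$.

\begin{proposition}\label{prop:criterion}
Let $\varepsilon>0$. Suppose $\lambda\le1/2$ and each of the following is at most $N^{-\varepsilon}$:
\begin{enumerate}[label=(\alph*)]
\item the fraction of points of $\X$ that are bad,
\item $W(2\ell)$ times the fraction of $\X$ in a ball of radius $r$,
\item the probability that a sum of $M$ independent displacements exceeds $(r-r_0)/2$,
\item $(4/D)^{\ell/2}$,
\item $|\X|^2\rho^m$.
\end{enumerate}
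If $N$ is large enough in terms of $\varepsilon$, then $P$ is $(\varepsilon/3)$-slow.
\end{proposition}

\begin{proof}
Put $T:=\lfloor N^{\varepsilon/3}\rfloor$. Call $[x]$ and $[y]$ \defn{close} if $d(x,wy)\le r$ for some word with $|w|\le2\ell$. This relation is symmetric, and by (b) each state is close to at most $N^{1-\varepsilon}$ states. The uniform distribution is stationary, so by (a) at least half of the states $v$ satisfy
\begin{equation}\label{eq:typical}
\sum_{s=0}^TP^s(v,\{\text{bad states}\})\le2(T+1)N^{-\varepsilon}.
\end{equation}
Among these, choose greedily a set $U$ of at least $N^{\varepsilon}/2$ states, no two of which are close. Fix distinct $u,v\in U$ and independent maps representing $P$, realized by independent instruction fields $\iota_t$. Let $X_t$ and $Y_t$ be the states on the paths from $(0,u)$ and $(0,v)$.

\medskip\noindent\emph{Lifting the paths.}
Choose $x_0\in u$. If $\iota_t(X_t)=(ax_t,g,z)$, set $\alpha_t:=ga\in\Lambda$ and $x_{t+1}:=z$. Define $\beta_t$ and $y_t$ from $Y$ in the same way. Given the fields before time $t$, each of $\alpha_t$ and $\beta_t$ is uniform on the $2D|A|$ words $ga$. The numbers $\Delta_t:=d(\alpha_tx_t,x_{t+1})$ are independent displacements, and so are the numbers $\Delta'_t:=d(\beta_ty_t,y_{t+1})$. If a sequence of words satisfies
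\begin{equation}\label{eq:word}
w_{t+1}=\alpha_tw_t\beta_t^{-1},
\end{equation}
then $d(\alpha_tx_t,w_{t+1}\beta_ty_t)=d(x_t,w_ty_t)$, and therefore
\begin{equation}\label{eq:drift}
\bigl|d(x_{t+1},w_{t+1}y_{t+1})-d(x_t,w_ty_t)\bigr|\le\Delta_t+\Delta'_t .
\end{equation}
Also $|w_t|$ changes by at most $2$ at each step.

\medskip\noindent\emph{Three unlikely events.}
Let $E_1$ be the event that, for some $s\le T$, the point $y_s$ is bad or one of $\sum_{t=s}^{s+M-1}\Delta_t$ and $\sum_{t=s}^{s+M-1}\Delta'_t$ exceeds $(r-r_0)/2$. By~\eqref{eq:typical} and (c), $\P(E_1)\le4(T+1)N^{-\varepsilon}$.

Let $E_2$ be the event that, for some $s\le T$ with $y_s$ good, there is a word $w_s$ with $|w_s|\le2\ell$ and $d(x_s,w_sy_s)\le r$ such that the sequence~\eqref{eq:word} started from it visits $A$ after having spent $\ell$ times outside $A$. Fix $s$. Two distinct candidates $w,w'$ would give $d(y_s,w^{-1}w'y_s)\le2r$, so there is at most one, and it is determined by the fields before time $s$. If $|w_t|\ge1$, then exactly one value of $\alpha_t$ cancels the leftmost $\Gamma$-letter of $w_t$, and exactly one value of $\beta_t$ cancels the rightmost. Unless one of these occurs, which has conditional probability at most $1/D$, the length increases by $2$. The conditional mean of $D^{-(|w_{t+1}|-|w_t|)/4}$ is then at most $2/\sqrt D$. If $|w_t|=0$, it is at most $1$. Hence
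\[
D^{-|w_t|/4}\,\bigl(\sqrt D/2\bigr)^{\#\{t'\in[s,t)\,:\,w_{t'}\notin A\}},\qquad t\ge s,
\]
is a nonnegative supermartingale with initial value at most $1$. The maximal inequality and (d) give $\P(E_2)\le(T+1)N^{-\varepsilon}$.

Let $E_3$ be the event that, for some $s\le T$ and $w_s\in A$, the sequence~\eqref{eq:word} satisfies $w_t\in A$ and $r_0<d(x_t,w_ty_t)\le r$ for all $t\in[s,s+m]$. Write $\alpha_t=ga$ and $\beta_t=g'a'$. If $w_t$ and $w_{t+1}=g(aw_ta'^{-1})g'^{-1}$ both lie in $A$, then $a'=aw_t$, $g'=g$, and $w_{t+1}=1$. This says that $(x_t,w_ty_t)$ makes a parallel step to $(x_{t+1},w_{t+1}y_{t+1})$. Lemma~\ref{lem:parallel}, a union bound over $s$ and $w_s$, and (e) give $\P(E_3)\le(T+1)N^{-\varepsilon}$.

\medskip\noindent\emph{A meeting forces one of the three events.}
Suppose the paths meet by time $T$ and $E_1$ does not occur. Let $\tau\le T$ be the first time that $\bar d(X_\tau,Y_\tau)\le r_0$, and choose $w_\tau\in A$ with $d(x_\tau,w_\tau y_\tau)\le r_0$. Define $w_t$ for $t<\tau$ by solving~\eqref{eq:word} backwards. Let $I$ be the set of integers in $[\max(0,\tau-M),\tau)$. By~\eqref{eq:drift}, $d(x_t,w_ty_t)\le r$ for all $t\in I\cup\{\tau\}$.

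If $w_t\notin A$ for at least $\ell$ times $t\in I$, let $s$ be the $\ell$th such time counted from the end. The sequence visits $A$ within $\ell$ steps after $s$, so $|w_s|\le2\ell$, and $E_2$ occurs.

Now suppose there are fewer than $\ell$ such times. If $\tau<M$, the same reasoning gives $|w_0|\le2\ell$, making $u$ and $v$ close, which is impossible. So $I$ consists of $\ell$ blocks of $m+1$ consecutive times, and $w_t\in A$ throughout one of them. On this block $d(x_t,w_ty_t)\ge\bar d(X_t,Y_t)>r_0$, and $E_3$ occurs.

The paths therefore meet by time $T$ with probability at most $6(T+1)N^{-\varepsilon}$, which is at most $N^{-\varepsilon/3}$ for large $N$.
\end{proof}

\section{Slow Coalescence and its Consequences}\label{sec:main}

\subsection{Contraction by a Constant Factor}\label{sec:cube}

\begin{theorem}\label{thm:main}
There are constants $c,\kappa>0$ such that, for infinitely many $N$, there is a symmetric transition matrix on $N$ states that is $c$-slow and that contracts an integer-valued metric of diameter at most $2\log_2N$ at rate $\kappa$.
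\end{theorem}

By~\eqref{eq:contract}, two copies of this chain meet in expected time $O(\log\log N)$. By Proposition~\ref{prop:cftp}, CFTP needs more than $N^c$ steps with high probability, whichever map is used.

Take $\X=\{0,1\}^n$ with the Hamming metric, and let $\Sigma$ be generated by the translations and the permutations of coordinates. Let $1\le k\le n/100$ and $n':=\lfloor n/3\rfloor$. For large $n$ there is a linear map $e:\Z_2^k\to\Z_2^{n'}$ such that $e(a)$ has at least $n/10$ ones whenever $a\ne0$. Indeed, a uniformly random linear map works, by Hoeffding's inequality and a union bound. Fix $n'$ disjoint pairs among the last $n-k$ coordinates. Let $a\in A:=\Z_2^k$ act by adding $a$ to the first $k$ coordinates and swapping the $i$th pair whenever $e(a)_i=1$. This action is free, and each element other than the identity moves at least $n/5$ coordinates. Let $D:=2^k$, and choose $g_1,\ldots,g_D$ independently and uniformly in $\Sigma$.

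\begin{lemma}\label{lem:cubewords}
There is an absolute constant $\gamma\in(0,1/10]$ with the following property for all large $n$ and all $k$ as above. If $w\ne1$, $|w|\le4$, and $x$ is uniform in $\X$ and independent of the $g_i$, then $\P(d(x,wx)\le\gamma n)\le2^{-\gamma n}$.
\end{lemma}

\begin{sketch}
Follow one coordinate through $w$, revealing the random permutations as needed. With probability bounded below, it never returns to a place already seen. By concentration, $w$ moves a positive fraction of the coordinates, and hence it moves a random $x$ far. The full proof is in the appendix.
\end{sketch}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\alpha:=\frac{\gamma}{20},\quad k:=\lfloor\alpha n\rfloor,\quad r:=\frac{\gamma n}2,\quad r_0:=\frac{\gamma n}4,\quad\beta:=\frac{\alpha\gamma}{32},\quad\ell:=1,\quad m:=\Bigl\lceil\frac6\beta\Bigr\rceil .
\]
Let $R$ replace each coordinate by a fair bit with probability $\eta$, independently over the coordinates. The constant $\eta>0$ is chosen so that
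\[
(m+1)\eta\le\gamma/8\qquad\text{and}\qquad(1+\eta^{1/4})^2\le2^{\beta/2}.
\]
Using the same replacements for two points shows that $R$ contracts $d$ at rate $\kappa:=\eta$. Since $N=2^{n-k}$, Lemma~\ref{lem:basic} gives everything except slowness.

By Lemma~\ref{lem:cubewords}, the expected fraction of bad points is at most $W(4)2^{-\gamma n}=32\cdot2^{9k-\gamma n}$. Also $|\Sigma|=2^nn!$. By Markov's inequality and Lemma~\ref{lem:AR}, for large $n$ the $g_i$ can be fixed so that $\lambda\le2^{-k/4}$ and the fraction of bad points is at most $2^{-\gamma n/2}$. It remains to check that quantities (b)--(e) of Proposition~\ref{prop:criterion} are also exponentially small in $n$.

A ball of radius $r\le n/20$ has at most $2^{n/2}$ points and $W(2)=8\cdot2^{5k}$, which handles (b). In (c), the sum is binomial with $(m+1)n$ trials and mean at most $\gamma n/16$, while the threshold is $\gamma n/8$, so Hoeffding's inequality applies. Quantity (d) equals $2^{1-k/2}$.

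For (e), the small-set expansion theorem for the cube~\cite[Section 9.5]{OD} is used. It states that if $B\subseteq\{0,1\}^n$ has density $\mu$, $x$ is uniform, and $y$ is obtained from $x$ by flipping each bit independently with probability $\delta\le1/2$, then
\[
\P(x\in B,\ y\in B)\le\mu^{1/(1-\delta)}\le\mu^{1+\delta}.
\]
For $r_0<j\le r$, take $\delta=j/n$ and sum over the $2^k$ level sets of $\chi$. The event $d(x,y)=j$ has probability at least $1/(n+1)$, and given this event the pair is uniform in $\X_j$. Therefore
\[
\theta_j\le(n+1)2^{-kj/n}\le(n+1)2^{-k\gamma/4},
\]
and $\rho_j\le2\theta_j^{1/4}+\lambda\le2^{-\beta n}$ for large $n$. Since $\omega\le(1+\eta^{1/4})^{2n}\le2^{\beta n/2}$, one has $\rho\le2^{-\beta n/2}$ and $|\X|^2\rho^m\le2^{-n}$. Proposition~\ref{prop:criterion} now applies with some constant $\varepsilon>0$.
\end{proof}

\begin{remark}\label{rem:lump}
Efficient CFTP is not inherited by quotients. The chain above is the image under $x\mapsto[x]$ of the chain on the cube that applies a uniform $ga$ and then the noise. For that chain, use the same $ga$ and the same replacements at all points. Follow the $n$ coordinates as they are permuted. All paths have merged once each coordinate has been replaced, which takes $O(\log n)$ steps on average.
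\end{remark}

\subsection{Sparse Chains}\label{sec:sparse}

The chain of Theorem~\ref{thm:main} has exponentially many transitions from each state. The next result shows that the phenomenon also occurs for chains that can be simulated efficiently.

\begin{theorem}\label{thm:sparse}
There are constants $c,C>0$ such that, for infinitely many $N$, there is a symmetric transition matrix on $N$ states that is $c$-slow, has at most $(\log N)^C$ nonzero entries in each row, and contracts an integer-valued metric of diameter at most $\log N$ at rate $(\log N)^{-C}$. Each row can be computed in time $(\log N)^C$ from a description of length $(\log N)^C$.
\end{theorem}

Let $n$ be large and odd, and put $q:=2n^{20}$. Let $\X$ be the set of $n$-element subsets of $\{1,\ldots,q\}$, with $d(x,y):=|x\setminus y|$, and let $\Sigma$ be the symmetric group on $q$ points. Let $A=\{1,a\}$, where $a$ is an involution without fixed points. The action on $\X$ is free because $n$ is odd. Let $D:=q^3$, and choose the $g_i$ independently and uniformly in $\Sigma$.

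\begin{lemma}\label{lem:setwords}
For large $n$, if $w\ne1$, $|w|<n$, and $x$ is uniform in $\X$ and independent of the $g_i$, then $\P(d(x,wx)\le n/2)\le q^{-n/5}$.
\end{lemma}

\begin{sketch}
Follow the elements of $x$ through $w$ one at a time. If $x$ and $wx$ share $n/2$ elements, then at least $n/4$ of these trajectories hit a place already seen. Each does so with conditional probability at most $4n^3/q$. The full proof is in the appendix.
\end{sketch}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
With probability $\eta:=q^{-8}$, let $R$ delete a uniform element of $x$ and then add a uniform point from outside the remaining set. Otherwise let it do nothing. This matrix is symmetric and $\Sigma$-invariant.

To couple two sets at distance $j$, update both at the same times. Match the deleted elements by a permutation that exchanges the two set differences and fixes everything else. This reduces the distance by $1$ with probability $j/n$ and otherwise preserves it. Match the added points in the same way, which does not increase the distance. Thus $R$, and hence $P$, contracts at rate $\eta/n$. Each row of $P$ has at most $4Dnq$ nonzero entries and is computed directly from the list of the $g_i$. Since $q^{0.9n}\le N\le q^n$, only slowness remains to be proved.

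Set $r_0:=0$, $r:=n/4$, $\ell:=\lfloor n/160\rfloor$, and $m:=n^4$. Then $W(4\ell)\le q^{16\ell}\le q^{n/10}$. By Lemmas~\ref{lem:setwords} and~\ref{lem:AR}, for large $n$ the $g_i$ can be fixed so that $\lambda\le1/2$ and the fraction of bad points is at most $2q^{-n/10}$. A ball of radius $r$ has at most $2^nq^{n/4}$ points, so quantity (b) of Proposition~\ref{prop:criterion} is at most $q^{-n/2}$. Since $M\le n^5$, quantity (c) is at most $(M\eta)^{n/8}\le q^{-n/8}$. Quantity (d) is at most $q^{-\ell}$.

For (e), let $\chi$ split $\X$ into two equal halves, and let $p_j$ be the probability that it separates a uniform pair in $\X_j$. Applying a uniform permutation to a fixed path of length $i$ shows that $p_i\le ip_1\le np_1$. Two independent uniform sets are separated with probability $1/2$, so $p_1\ge1/(2n)$. For $1\le j\le n$, two sets at distance $1$ are both at distance $j$ from some third set, so in the same way $p_1\le2p_j$. Hence $\theta_j\le1-1/(4n)$. Moreover $\omega\le(1+nq\eta^{1/4})^2=(1+n/q)^2$. For large $n$ it follows that
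\[
\rho\le\Bigl(1+\frac nq\Bigr)^2\Bigl(1-\frac1{704n^2}\Bigr)\le1-\frac1{1000n^2},
\]
and so $|\X|^2\rho^m\le q^{2n}e^{-n^2/1000}\le q^{-n}$. Proposition~\ref{prop:criterion} applies with $\varepsilon=1/200$.
\end{proof}

\subsection{A Recurrent Chain with No Markovian Doeblin Tree}\label{sec:null}

\begin{theorem}\label{thm:null}
There is an irreducible, aperiodic, and null recurrent transition matrix $P$ on a countable set, with a state $o$, such that:
\begin{enumerate}
\item $P$ has a successful Markovian coupling;
\item in every Markovian Doeblin graph of $P$, the bridge graph of $o$, and hence the whole graph, a.s.\ has infinitely many components;
\item $P$ has a Doeblin tree with a stationary ergodic driving sequence.
\end{enumerate}
\end{theorem}

\subsubsection{Construction}

The chain makes excursions from $o$. During an excursion it runs one of the chains of Theorem~\ref{thm:main}, and the state it reaches decides when it returns.

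For each $i\ge1$, a chain $P_i$ from that theorem is chosen below, along with integers $V_i$ and $C_i$. Its state space is written $\{1,\ldots,N_i\}$, its contracting coupling is $Q_i$, and $U_i$ is its set from the definition of slowness. Put $T_i:=\lfloor N_i^c\rfloor$. An excursion has three phases.
\begin{itemize}
\item \defn{Waiting.} From $o$, choose a \defn{level} $i$ with probability $2^{-i}$ and a uniform $u\in U_i$, and move to $(i,\mathrm{wait},u)$. At each later step, move to $(i,\mathrm{run},0,u)$ with probability $1/V_i$ and otherwise stay.
\item \defn{Running.} For $j<T_i$, move from $(i,\mathrm{run},j,u)$ to $(i,\mathrm{run},j+1,v)$ with probability $P_i(u,v)$. The state of $P_i$ reached at $j=T_i$ is the \defn{result}.
\item \defn{Countdown.} After the result $v$, move to $(i,\mathrm{down},C_iv)$. Decrease the last coordinate by $1$ at each step, with the value $0$ identified with $o$.
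\end{itemize}
The state space consists of the states reachable from $o$, and $o$ is given level $0$. Each level contains finitely many states.

The parameters are chosen by induction on $i$. Put $e_i:=2^{-i^2}$, choose $K_i$ with $(1-2^{-i})^{K_i}\le e_i$, and put $\varepsilon_i:=e_i/(4K_i^2)$. Choose an integer $B_i\ge i$ with the following two properties, which involve only the parameters of lower levels.
\begin{enumerate}[label=(B\arabic*)]
\item Among the first $K_i$ excursions, those of level less than $i$ have total duration at most $B_i$ with probability at least $1-e_i$.
\item From every state of level less than $i$, a level at least $i$ is entered within $B_i$ steps with probability at least $9/10$.
\end{enumerate}
Choose $P_i$ so large that $N_i^{-c}\le\varepsilon_i$ and that $Q_i$ fails to couple by time $T_i$ with probability at most $\varepsilon_i$ from every pair. Then
\begin{equation}\label{eq:flat}
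1/|U_i|\le\varepsilon_i\qquad\text{and}\qquad P_i^{T_i}(u,v)\le2\varepsilon_i\quad\text{for all }u,v.
\end{equation}
Finally, take $V_i\ge\max(10B_i,T_i/\varepsilon_i)$ and $C_i:=3B_i$. The chain is irreducible and recurrent by construction, and it is aperiodic because the waiting states have loops.

\subsubsection{Merging and Separation of Paths}

\begin{lemma}\label{lem:merge}
Let $X$ and $Y$ be Markov chains with transition matrix $P$ with respect to a common filtration. Suppose that, from any time at which both wait at the same level, they meet with conditional probability at least $1/2$. Then they meet a.s.
\end{lemma}

\begin{proof}
Condition on the past at any fixed time, and let $i_0$ exceed both current levels. Wait until one of the chains enters a level at least $i_0$. If both do so at once, they were both at $o$ one step earlier. Otherwise one of them, say $X$, waits at a level $i\ge i_0$ while $Y$ is below level $i$.

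The first level at least $i$ that $Y$ enters equals $i$ with probability $1/2$. It is entered within $B_i$ steps with probability at least $9/10$, and $X$ waits throughout these steps with probability at least $9/10$. Both chains therefore wait at level $i$ together with probability at least $3/10$. Thus the conditional probability of a meeting is always at least $3/20$, and L\'evy's zero-one law finishes the proof.
\end{proof}

\begin{lemma}\label{lem:apart}
Let $X$ and $Y$ be paths from two fixed vertices of $\Z\times\{o\}$ in a Markovian Doeblin graph of $P$. Fix $i,k,k'$. The probability that the $k$th excursion of $X$ and the $k'$th excursion of $Y$ both have level $i$, start at different times, and end within $B_i$ of each other is at most $5\varepsilon_i$.
\end{lemma}

\begin{proof}
On this event, let $u,u'\in U_i$ be the states chosen by the two excursions, let $s,s'$ be the times at which they begin running, and let $v,v'$ be their results. The difference of the end times is $s-s'+C_i(v-v')$. The maps used from any stopping time onwards are i.i.d.\ and independent of the past. There are four cases, which together cover the event.

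First, $u=u'$. The excursion that starts later makes a uniform choice after the other choice is known. This case has probability at most $1/|U_i|\le\varepsilon_i$.

Second, $0<|s-s'|<T_i$. After one excursion has begun running, the other begins at each step with conditional probability at most $1/V_i$. This case has probability at most $T_i/V_i\le\varepsilon_i$.

Third, $|s-s'|\ge T_i$. When the later run begins, the end time of the other excursion is already known. Since $C_i>2B_i$, at most one result brings the end times within $B_i$. By~\eqref{eq:flat}, this case has probability at most $2\varepsilon_i$.

Fourth, $s=s'$ and $u\ne u'$. Then $v=v'$ is necessary. The map $\varphi_{s+j}$, restricted to the states $(i,\mathrm{run},j,\cdot)$, gives a map representing $P_i$, after independent values are filled in at any unreachable states. These maps are independent over $j$ and independent of the past at time $s$. Since $P_i$ is $c$-slow, this case has probability at most $N_i^{-c}\le\varepsilon_i$.
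\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
(i) Let equal states move together. Let two states waiting at the same level stay or leave together. Let two running states with the same $i$ and the same $j<T_i$ move according to $Q_i$. Let all other pairs move independently. Lemma~\ref{lem:merge} shows that this Markovian coupling is successful.

\medskip\noindent(ii) Fix $p\ge2$ and $i_0>p$, and consider the paths from $(1,o),\ldots,(p,o)$. Let $E$ be the event that all of their first excursions have level $i_0$. Their first steps use different maps, so $\P(E)=2^{-pi_0}$.

Call a path \defn{regular at level $i$} if, among its first $K_i$ excursions, at least one has level greater than $i$ and those of level less than $i$ last at most $B_i$ in total. This fails with probability at most $2e_i$.

Suppose $E$ occurs and two of the paths merge. By recurrence, there is a first time $\tau$ at which both are at $o$. Their first excursions last more than $p$ steps, so both are completed by time $\tau$. Let $i\ge i_0$ be the highest level visited by either path before $\tau$, and suppose both are regular at level $i$. Then each makes fewer than $K_i$ excursions before $\tau$. One of them completes an excursion of level $i$, so each has run for at least $C_i-p>B_i$ steps by time $\tau$. By regularity, each has therefore completed an excursion of level $i$. The last such excursions of the two paths both end in $[\tau-B_i,\tau]$, and they start at different times by the minimality of $\tau$.

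By Lemma~\ref{lem:apart}, the probability that $E$ occurs and some two of the paths merge is at most
\[
p^2\sum_{i\ge i_0}\bigl(4e_i+5K_i^2\varepsilon_i\bigr)\le12\,p^2\,2^{-i_0^2}.
\]
For large $i_0$ this is less than $\P(E)$. So the bridge graph has at least $p$ components with positive probability, and hence a.s. Since $p$ is arbitrary, (ii) follows. An irreducible, aperiodic, and positive recurrent chain has a Markovian Doeblin tree~\cite{BHM}, so $P$ is null recurrent.

\medskip\noindent(iii) For each level $i$ and time $s$, take an independent chain $(Z^{i,s}_j)_{0\le j\le T_i}$ with transition matrix $P_i$, started from state $1$. At time $t$, move the states $(i,\mathrm{run},j,\cdot)$ with $j<T_i$ as in Example~\ref{ex:leader}, using $Q_i$ and the leader step from $Z^{i,t-j}_j$ to $Z^{i,t-j}_{j+1}$. Let one fresh coin decide whether all waiting states of level $i$ leave, and let $o$ move by a fresh choice. The other moves are deterministic.

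These maps are a shift-covariant function of an i.i.d.\ sequence, so they are stationary and ergodic. Use the filtration that at time $t$ contains the earlier maps and the $Z^{i,s}_j$ with $s+j\le t$. With respect to it, every path is a chain with transition matrix $P$. Two paths waiting at level $i$ begin running at the same time $s$, and each is then coupled to $Z^{i,s}$ by $Q_i$. They meet with conditional probability at least $1-2\varepsilon_i\ge1/2$. By Lemma~\ref{lem:merge}, any two paths merge a.s.
\end{proof}

\section{Bibliographical Comments}\label{sec:biblio}

Doeblin graphs and bridge graphs come from~\cite{BHM}. The null recurrent forests in~\cite{BHK} are exhibited for specified driving sequences, and the new feature of Theorem~\ref{thm:null} is that all i.i.d.\ choices fail although all pairs can be coupled. Grimmett and Holmes~\cite{GH1,GH2} study how many paths can remain unmerged as the map representing a finite chain varies. B\'erard~\cite{Ber} gives a probabilistic cellular automaton with no successful coupling in the class of basic i.i.d.\ couplings. Here the maps are not restricted to any class.

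The closest earlier distinction between pairs and all states is due to Fill and Machida~\cite{FM}, who showed that a stochastically monotone chain need not be represented by monotone maps. This excludes one kind of map and leaves the others available. The lower bound of Kumar and Ramesh~\cite{KR} applies to all maps, but it does so because two copies already fail to couple quickly. To the best of the author's knowledge, no superpolynomial gap between the best Markovian coupling and the best random map, as a function of $\log N$, was previously known.

In the positive direction, the rounding method of Kleinberg and Tardos~\cite{KT}, with the tree embeddings of~\cite{FRT}, couples all rows of $P$ at once while losing a factor $O(\log N)$ in transportation distance. Contraction by a factor that is a small multiple of $1/\log N$ therefore does yield a map that contracts on average, as in the theory of iterated random functions~\cite{DF}. Theorem~\ref{thm:main} and Proposition~\ref{prop:cftp} show that contraction by a constant factor does not suffice in general, even if one passes to any other metric whose distances are polynomially bounded.

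The obstruction in a single step is borrowed from metric geometry. That small-set expansion prevents a stable choice of representatives for orbits in the cube is the idea behind the unique games of Khot and Vishnoi~\cite{KV}. Khot and Naor~\cite{KN} used quotients of the cube by codes and permutation groups to prove nonembeddability results, including one for the transportation distance. Such results concern one step and one metric. Excluding every strategy over $N^c$ steps is the purpose of Section~\ref{sec:orbit}. The method of revealing random permutations along a word, used in the appendix, goes back to Broder and Shamir~\cite{BS}.

The lower bounds concern maps that perform one step of the given chain on its own state space. They do not preclude perfect sampling by other means, as Remark~\ref{rem:lump} illustrates. The chains were built for the purpose, and whether the gap occurs for a chain in common use is left open. It is also left open whether every chain with a successful Markovian coupling has a Doeblin tree with some stationary ergodic driving sequence.

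\section{Appendix}

\subsection{Postponed Proofs}

In both proofs the random permutations are revealed by queries. A query asks for the image of a point under a letter of $\Gamma$. It is \defn{fresh} if the answer has not been revealed by an earlier query to that letter or to its inverse. The answer to a fresh query is uniform among the values still available.

\begin{proof}[Proof of Lemma~\ref{lem:cubewords}]
Let $\sigma$ be the permutation of coordinates induced by $w$. It is first shown that $\sigma$ moves at least $6^{-4}n/2$ coordinates, except with exponentially small probability. If $w\in A$, it moves at least $n/5$. Otherwise write
\[
w=a_jh_j\cdots a_1h_1a_0,\qquad1\le j\le4,\quad a_i\in A,\quad h_i\in\Gamma,
\]
where $a_i$ is not the identity if $h_{i+1}=h_i^{-1}$. Partition the coordinates into \defn{cells}, namely the $n'$ pairs and the remaining singletons. The elements of $A$ preserve each cell.

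Follow one coordinate through $w$. Say that step $i$ succeeds if the image under $h_i$ lies in a cell not seen before and, when $a_i$ is not the identity, is moved by $a_i$. The first query is fresh. After successful steps $1,\ldots,i$, the only revealed transition involving the current cell is the one just made. The next query could reverse it only if $h_{i+1}=h_i^{-1}$ and $a_i$ fixed the coordinate, which is excluded. So the next query is also fresh. For large $n$, a fresh query succeeds with probability at least $1/6$. If all steps succeed, the coordinate ends in a new cell. The expected number of coordinates moved by $\sigma$ is thus at least $6^{-4}n$.

This number depends on at most four independent uniform permutations. It changes by at most $8$ when one of them is composed with a transposition. Revealing the permutations one value at a time therefore gives a martingale with at most $4n$ increments, each bounded by $8$. Azuma's inequality proves the claim.

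Now fix an isometry $w$ that moves $s\ge6^{-4}n/2$ coordinates. The cycles of $\sigma$ contain at least $s/3$ disjoint pairs $\{i,\sigma(i)\}$ with $\sigma(i)\ne i$. For each of them, $(wx)_{\sigma(i)}$ equals $x_i$ plus a constant modulo $2$. The events $(wx)_{\sigma(i)}\ne x_{\sigma(i)}$ are therefore independent, each with probability $1/2$. By Hoeffding's inequality, $d(x,wx)>s/12$ except with probability at most $e^{-s/24}$. None of the constants depends on $k$, so the lemma holds for a small enough absolute $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:setwords}]
Call the two-point orbits of $a$ in $\{1,\ldots,q\}$ cells. Let $z_1,\ldots,z_n$ be independent uniform points. They are distinct with probability at least $1/2$, and given this they form a uniform $x\in\X$.

At stage $i$, reveal $z_i$ and follow it through the reduced word $w$. Call the stage \defn{exceptional} if $z_i$, or one of the $|w|$ images under letters of $\Gamma$, lies in a cell seen earlier in this or a previous stage. At most $n^2$ cells are seen in all. Until a stage becomes exceptional, its queries are fresh. Indeed, the current cell is new, and between a letter and its inverse the word applies $a$, which has no fixed point. Given the past, each stage is therefore exceptional with probability at most
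\[
n\cdot\frac{2n^2}{q-n^2}\le\frac{4n^3}{q}.
\]

Suppose the $z_i$ are distinct and $d(x,wx)\le n/2$. Then $wz_i=z_j$ for at least $n/2$ ordered pairs $(i,j)$. For each such pair, stage $\max(i,j)$ is exceptional. When $i=j$, this uses that $w\ne a$, since $a$ has no fixed point, and hence $|w|\ge1$. Each index belongs to at most two of the pairs, so at least $n/4$ stages are exceptional. It follows that
\[
\P(d(x,wx)\le n/2)\le2\cdot2^n\,(4n^3/q)^{n/4}.
\]
Since $q^{1/20}\ge n$, this is at most $q^{-n/5}$ for large $n$.
\end{proof}

\begingroup
\section{References}
\renewcommand{\section}[2]{}
\begin{thebibliography}{99}

\bibitem{AR} N.~Alon and Y.~Roichman. Random Cayley graphs and expanders. \emph{Random Structures Algorithms} 5, 1994.

\bibitem{AS} O.~Angel and Y.~Spinka. Pairwise optimal coupling of multiple random variables. arXiv:1903.00632.

\bibitem{BHK} F.~Baccelli, M.-O.~Haji-Mirsadeghi, and S.~Khaniha. Coupling from the past for the null recurrent Markov chain. arXiv:2203.13585.

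\bibitem{BHM} F.~Baccelli, M.-O.~Haji-Mirsadeghi, and J.~T.~Murphy III. Doeblin trees. \emph{Electron. J. Probab.} 24, 2019. arXiv:1811.10058.

\bibitem{Ber} J.~B\'erard. A probabilistic cellular automaton that admits no successful basic i.i.d.\ coupling. arXiv:2207.14569.

\bibitem{BF} A.~A.~Borovkov and S.~G.~Foss. Stochastically recursive sequences and their generalizations. \emph{Siberian Adv. Math.} 2, 1992.

\bibitem{BS} A.~Broder and E.~Shamir. On the second eigenvalue of random regular graphs. \emph{Proc. 28th FOCS}, 1987.

\bibitem{BD} R.~Bubley and M.~Dyer. Path coupling: a technique for proving rapid mixing in Markov chains. \emph{Proc. 38th FOCS}, 1997.

\bibitem{DF} P.~Diaconis and D.~Freedman. Iterated random functions. \emph{SIAM Review} 41, 1999.

\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. System Sci.} 69, 2004.

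\bibitem{FM} J.~A.~Fill and M.~Machida. Stochastic monotonicity and realizable monotonicity. \emph{Ann. Probab.} 29, 2001.

\bibitem{FT} S.~G.~Foss and R.~L.~Tweedie. Perfect simulation and backward coupling. \emph{Stochastic Models} 14, 1998.

\bibitem{GH1} G.~R.~Grimmett and M.~Holmes. Non-coupling from the past. arXiv:1907.05605.

\bibitem{GH2} G.~R.~Grimmett and M.~Holmes. Coalescence in Markov chains. arXiv:2510.13572.

\bibitem{KN} S.~Khot and A.~Naor. Nonembeddability theorems via Fourier analysis. \emph{Math. Ann.} 334, 2006.

\bibitem{KV} S.~Khot and N.~Vishnoi. The unique games conjecture, integrality gap for cut problems and embeddability of negative-type metrics into $\ell_1$. \emph{J. ACM} 62, 2015.

\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{J. ACM} 49, 2002.

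\bibitem{KR} V.~S.~A.~Kumar and H.~Ramesh. Coupling vs.\ conductance for the Jerrum--Sinclair chain. \emph{Random Structures Algorithms} 18, 2001.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Oll} Y.~Ollivier. Ricci curvature of Markov chains on metric spaces. \emph{J. Funct. Anal.} 256, 2009.

\bibitem{PW} J.~G.~Propp and D.~B.~Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms} 9, 1996.

\bibitem{Tro} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\end{thebibliography}
\endgroup

\end{document}
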